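\documentclass[a4paper,oneside,english]{article}
\usepackage[T1]{fontenc}
\usepackage{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\hE}{\widehat{\mathbb{E}}}
\newcommand{\hP}{\widehat{\mathbb{P}}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{A short proof of the Many-to-One formula\\ for a structured branching population}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a branching population in which each individual carries a Markovian trait that governs its division. Marguet showed that the mean empirical measure of the ancestral lineages at a fixed time is, up to its total mass, the law of a time-inhomogeneous Markov process characterized by an explicit generator. In this article, we give a short proof of this Many-to-One formula. The auxiliary process is defined as the lineage of a marked individual and its generator is computed on a single lifetime. Uniqueness follows from positivity: the transition probabilities of any other solution dominate those of the auxiliary process, and both have mass one. We also recover the limit theorem for a uniformly sampled individual, with convergence in total variation.
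\end{abstract}

\paragraph*{A.M.S classification:} 60J80, 60J35, 60G44, 92D25.

\section{Introduction}

An individual drawn at random from a branching population is more likely to descend from prolific ancestors, so that the trait along its lineage is biased. This bias has been described in \cite{GB} for finitely many types, in \cite{BDMT} for a constant division rate, in \cite{cloez} by means of an eigenfunction of the mean semi-group, and in \cite{bansaye} in discrete time. Marguet \cite{M} obtained an exact description in continuous time which requires no eigenfunction. Our aim is to simplify the proof of her theorem.

Let us recall the model, which is defined precisely in Section \ref{sec:def}. Independently of one another,
\begin{itemize}
\item individuals carry a trait in $\X$, which is a Markov process with generator $\cG$,
\item they die at rate $B(x)$ when their trait is $x$,
\item those who die with trait $x$ leave on average $K(x,dy)$ children with trait in $dy$.
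\end{itemize}
Let $V_t$ be the population at time $t$, and $m(x,s,t)$ its mean size when it starts at time $s$ from one individual with trait $x$. Theorem 3.1 of \cite{M} states that
\begin{equation}\label{eq:mto}
\E_{\delta_{x_0}}\Big[\sum_{u\in V_t}F\left(X^u_s,s\leq t\right)\Big]=m(x_0,0,t)\,\E_{x_0}\Big[F\big(Y^{(t)}_s,s\leq t\big)\Big],
\end{equation}
where the auxiliary process $Y^{(t)}$ is a time-inhomogeneous Markov process. Its law is characterized by the generators
\begin{equation}\label{eq:gen}
\cA^{(t)}_sf(x)=\frac{\cG(m_sf)(x)-f(x)\,\cG m_s(x)}{m_s(x)}
+B(x)\int_\X\big(f(y)-f(x)\big)\frac{m_s(y)}{m_s(x)}K(x,dy),
\end{equation}
where $m_s=m(\cdot,s,t)$.

The proof in \cite{M} starts from a stochastic equation for the whole population. It derives a forward equation and proves uniqueness for it by spatial localization and Gr\"onwall's lemma. The generator is then obtained from small-time expansions, and path functionals are reached by induction and a monotone class argument. We refer to \cite{kubasch} for an analogous result with finitely many types and interactions. A second route, indicated in \cite{M}, first establishes a Feynman-Kac formula for a tagged particle and then performs an $h$-transform. It is followed in \cite{CHMT,HMT,DB} for models where children inherit the trait of their mother, and generators of $h$-transforms are computed in \cite{PR,leonard}. This route gives \eqref{eq:gen}, but does not by itself show that \eqref{eq:gen} determines the law.

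Our proof uses no equation for the population, no tagged particle and no Gr\"onwall estimate. We bias the population by its size and mark an individual, as is classical \cite{CRW,LPP,HJR}. Then \eqref{eq:mto} holds by definition and the Markov property is the branching property. The marked lineage also starts afresh at each birth, so that the generator comes from optional stopping at the first death. For uniqueness, we show that the marginals of any solution, divided by $m$, satisfy a renewal equation whose smallest solution is the mean measure of the population. This last idea is Feller's principle that a minimal solution of mass one is the only solution \cite{feller,moyal,FMS}; see \cite{VW} for a related use of $h$-transforms and martingale problems. It is well suited here because the minimal solution has mass one by the very definition of $m$. As a result, the growth conditions of \cite{M} and its uniform bound on the ratios $m_s(y)/m_s(x)$ are not needed.

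The words ``characterized by its generators'' are not defined in \cite{M}. We prove that the martingale problem is well posed, for a class of test functions containing the domain $\cD(\cA)$ of \cite{M}. Section \ref{sec:comments} shows that the two stricter readings (a derivative at every point, or uniqueness from $\cD(\cA)$ alone) fail in general.

\paragraph*{Outline.} Section \ref{sec:def} contains the model and the assumptions. In Section \ref{sec:mto}, we state and prove the Many-to-One formula, Theorem \ref{th:mto}. In Section \ref{sec:sampling}, we deduce the convergence of the lineage of a uniform sample. Section \ref{sec:comments} discusses the meaning of the generator.

\paragraph*{Notation.} Individuals are labeled by finite words $u$ of positive integers. The founder is $\emptyset$, the children of $u$ are $u1,u2,\ldots$, and the length $|u|$ is the generation of $u$. Kernels act on functions to their right and on measures to their left, and $B$ also denotes multiplication by $B$. We write $g_r=g(r,\cdot)$ for a function of time and trait. Martingales and local martingales are right-continuous, and filtrations are augmented in the usual way when needed.

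\section{Definition of the structured branching process}\label{sec:def}

The sampling time $t\geq0$ is fixed from now on.

\paragraph*{Motion of the trait.} Let $\X$ be a Borel subset of a Euclidean space. One coordinate may be time, which allows for a varying environment. The motion $X$ is a c\`adl\`ag strong Markov process on $\X$. Its semi-group $(A_r)_{r\geq0}$ is strongly continuous on a closed subspace of $\mathcal{C}_b(\X)$ which contains the constants and separates finite measures (in \cite{M}, the whole of $\mathcal{C}_b(\X)$). The domain $\cD(\cG)$ of the generator is dense in this subspace, so it also separates finite measures. Under $\PP_{s,x}$, the motion starts from $x$ at time $s$.

Let $T\leq t$. We call a measurable function $g$ on $[0,T]\times\X$ \emph{regular} if it is $\mathcal{C}^1$ in time, if $g_r\in\cD(\cG)$ for all $r$, and if Dynkin's formula holds for it. The last condition means that under each $\PP_{s,x}$,
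\begin{equation}\label{eq:dynkin}
g_r(X_r)-g_s(x)-\int_s^r(\partial_a+\cG)g_a(X_a)\,da,\qquad s\leq r\leq T,
\end{equation}
is a martingale, the integrand being integrable for $da\otimes\PP_{s,x}$. For instance, if $\psi\in\cD(\cG)$, then $g_r=A_{T-r}\psi$ is bounded and regular, with $(\partial_r+\cG)g_r=0$.

\paragraph*{Divisions.} Let $B:\X\to\mathbb{R}_+$ be continuous. From its birth time $\alpha(u)$, an individual $u$ follows a copy $X^u$ of the motion. It dies at the time $\beta(u)$ when $\int_{\alpha(u)}^{\cdot}B(X^u_a)da$ reaches an independent standard exponential variable. If its trait is then $x$, it has $k$ children with probability $p_k(x)$, and the $j$th of them has a trait with law $P^{(k)}_j(x,\cdot)$. Given their traits at birth, the children behave independently and in the same way. This is the process constructed in \cite{M}. We set
\[
K(x,dy)=\sum_{k\geq1}p_k(x)\sum_{j=1}^kP_j^{(k)}(x,dy),\qquad V_r=\{u:\alpha(u)\leq r<\beta(u)\}.
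\]
We also write $\PP_{s,x}$ for the law of the population founded at time $s$ by an individual with trait $x$, so that $\E_{\delta_x}=\E_{0,x}$ in \eqref{eq:mto}. For $r<\alpha(u)$, $X^u_r$ is the trait of the ancestor of $u$ alive at time $r$. The \emph{lineage} of $u$ is this path together with the birth times along it.

The branching property takes the following form. Given that $v\in V_r$ and given its lineage up to $r$, the individual $v$ and its descendants form a population with law $\PP_{r,X^v_r}$. This follows from the Markov property of $X$ and the lack of memory of the exponential law. By construction, the same holds with $\alpha(v)$ in place of $r$.

Let
\[
R_r\psi(x)=\E_{0,x}\Big[\sum_{u\in V_r}\psi(X_r^u)\Big],\qquad
S_r\psi(x)=\E_{0,x}\Big[e^{-\int_0^rB(X_a)da}\psi(X_r)\Big],
\]
and $m_s(x)=m(x,s,t)=R_{t-s}1(x)$. As $B$ is bounded along a c\`adl\`ag path, we have $m_s\geq S_{t-s}1>0$. Following \cite{M}, we set
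\[
\cD(\cA)=\{f\in\cD(\cG):\ fR_r1\in\cD(\cG)\text{ for all }r\geq0\}.
\]

\begin{assumption}\label{as:mean}
There is a constant $\overline m$ such that $K1\leq\overline m$, and $m_s(x)<\infty$ for all $s\leq t$ and $x\in\X$.
\end{assumption}

The second assumption gives a meaning to the terms of \eqref{eq:gen}.

\begin{assumption}\label{as:reg}
\begin{enumerate}
\item For all $x\in\X$, $s\mapsto m_s(x)$ is $\mathcal{C}^1$ and $Km_s(x)<\infty$ on $[0,t]$.
\item For all $f\in\cD(\cA)$, Dynkin's formula holds for $g_s=m_sf$.
\end{enumerate}
\end{assumption}

Both assumptions are contained in the framework of \cite{M}. The bound on $K1$ and the differentiability (hence the finiteness) of $m$ are hypotheses there, and the bound on the ratios gives $Km_s\leq\overline m\,C(t)m_s$. Dynkin's formula belongs to the definition of the model: it is posited in \cite[eq.~(2.2)]{M} for all functions with $g_s\in\cD(\cG)$, and its terms are integrated separately for $g_s=m_sf$. We keep it for these functions only. Appendix \ref{app} checks it when the derivatives are bounded.

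\paragraph*{Two identities.} Let $R^{(n)}_r$ be the contribution of generation $n$ to $R_r$. The death time and the trait at death of the founder have law $da\,S_aB(x,dy)$ under $\PP_{0,x}$. Applying this to each individual of generation $n$, we see that the birth times and traits at birth in generation $n+1$ have mean measure $da\,R_a^{(n)}BK(x,dy)$. Hence,
\begin{equation}\label{eq:series}
R_r=\sum_{n\geq0}R_r^{(n)},\qquad R_r^{(0)}=S_r,\qquad R_r^{(n+1)}=\int_0^rR_a^{(n)}BKS_{r-a}\,da.
\end{equation}
Next, we multiply the equality $1=e^{-\int_0^rB(X_b)db}+\int_0^rB(X_a)e^{-\int_a^rB(X_b)db}da$ by $\psi(X_r)$ and take expectations. By the Markov property at time $a$,
\begin{equation}\label{eq:AS}
A_r=S_r+\int_0^rA_aBS_{r-a}\,da.
\end{equation}
These are identities between non-negative kernels, and they require no bound on $B$.

\section{The trait of a typical individual: the Many-to-One formula}\label{sec:mto}

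\subsection{Statement of the result}

The function $m_s$ need not belong to $\cD(\cG)$, and it is unbounded in the usual examples. We therefore take $\cG m_s$ in the extended sense, as a function which makes \eqref{eq:dynkin} a local martingale for $g=m$. The usual expression has this property whenever Dynkin's or It\^o's formula applies to $m$. Lemma \ref{lem:m} shows that such a function always exists, and we use the one given there. The choice has no effect on the theorem (Remark \ref{rem:version}).

A \emph{test function} is a function $f$ on $[0,T]\times\X$, for some $T\leq t$, such that $g=mf$ is regular and $|g|\leq c(1+m)$ for a constant $c$. Formula \eqref{eq:gen} makes sense for each $f_s$. The elements of $\cD(\cA)$ are test functions, and so are
\begin{equation}\label{eq:test}
f_r=\frac{A_{T-r}\psi}{m_r},\qquad \psi\in\cD(\cG),\quad r\leq T\leq t.
\end{equation}
A c\`adl\`ag $\X$-valued process $(Y_r)_{s\leq r\leq t}$, adapted to some filtration, \emph{solves the martingale problem} from $(s,x)$ if $Y_s=x$ and if, for every test function,
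\begin{equation}\label{eq:mp}
M^f_r=f_r(Y_r)-f_s(x)-\int_s^r\big(\partial_a+\cA_a^{(t)}\big)f_a(Y_a)\,da,\qquad s\leq r\leq T,
\end{equation}
is a local martingale.

\begin{thm}\label{th:mto}
Under Assumptions \ref{as:mean} and \ref{as:reg}, there is a c\`adl\`ag time-inhomogeneous Markov process $(Y^{(t)}_s,s\leq t)$ with the following properties.
\begin{enumerate}
\item Formula \eqref{eq:mto} holds for every $x_0\in\X$ and every measurable $F:\mathbb{D}([0,t],\X)\to\mathbb{R}_+$.
\item From any starting point, $Y^{(t)}$ solves the martingale problem. In particular, its generator is given by \eqref{eq:gen} on $\cD(\cA)$.
\item Every solution of the martingale problem has the law of $Y^{(t)}$ with the same starting point. The test functions \eqref{eq:test} suffice for this.
\end{enumerate}
\end{thm}

Test functions of the form \eqref{eq:test} are also those on which the uniqueness argument of \cite{M} is built. The proof of the theorem consists of four lemmas. Lemma \ref{lem:markov} gives the Markov property and Lemma \ref{lem:m} rewrites the generator. Lemmas \ref{lem:exist} and \ref{lem:unique} prove the last two points.

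\subsection{The marked lineage}

We define a probability measure on populations $\omega$ with a marked individual $U$ by
\begin{equation}\label{eq:mark}
\hP_{s,x}(d\omega,\,U=u)=\frac{\one_{\{u\in V_t\}}}{m_s(x)}\,\PP_{s,x}(d\omega),
\end{equation}
and we set $Y_r=Y^{(t)}_r=X^U_r$. Let $\alpha_n$ be the birth time of the ancestor of $U$ in generation $n$, with $\alpha_0=s$ and $\alpha_n=\infty$ for $n>|U|$.

\begin{lemma}\label{lem:markov}
Let $\theta$ be a constant in $[s,t]$ or one of the times $\alpha_n$. On $\{\theta\leq t\}$, given the lineage of $U$ up to $\theta$, its lineage after $\theta$ is distributed as under $\hP_{\theta,Y_\theta}$.
\end{lemma}

\begin{proof}
In the first case, let $W=V_\theta$ and $\theta_v=\theta$. In the second, let $W$ be the set of individuals of generation $n$ born by time $t$, and $\theta_v=\alpha(v)$. Let $F$ and $G$ be non-negative functionals of the lineage before and after $\theta$, and $\overline G(r,y)=\hE_{r,y}[G]$. We sort the individuals of $V_t$ according to their ancestor in $W$. By the branching property,
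\begin{equation}\label{eq:sort}
m_s(x)\,\hE_{s,x}[FG;\,\theta\leq t]=\E_{s,x}\Big[\sum_{v\in W}F(v)\,m_{\theta_v}(X^v_{\theta_v})\,\overline G(\theta_v,X^v_{\theta_v})\Big],
\end{equation}
where $F(v)$ is the value of $F$ on the lineage of $v$ up to $\theta_v$. The right-hand side is unchanged if we replace $(F,G)$ by $(F\,\overline G(\theta,Y_\theta),1)$, which is the claim.
\end{proof}

Taking $G=1$ in \eqref{eq:sort}, we get for $\phi\geq0$ and $s\leq r\leq t$,
\begin{align}
P^{(t)}_{s,r}\phi(x):=\hE_{s,x}[\phi(Y_r)]&=\frac{R_{r-s}(m_r\phi)(x)}{m_s(x)},\label{eq:P}\\
\hE_{s,x}[\phi(Y_r);\,r<\alpha_1]&=\frac{S_{r-s}(m_r\phi)(x)}{m_s(x)},\label{eq:alive}\\
\hE_{s,x}[\phi_{\alpha_1}(Y_{\alpha_1});\,\alpha_1\leq r]&=\frac1{m_s(x)}\int_s^rS_{a-s}BK(m_a\phi_a)(x)\,da.\label{eq:born}
\end{align}
For $\phi=1$, the last two formulas yield
\begin{equation}\label{eq:first}
S_{r-s}m_r\leq m_s,\qquad m_s=S_{t-s}1+\int_s^tS_{a-s}BKm_a\,da.
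\end{equation}

\subsection{The generator}

\begin{lemma}\label{lem:m}
Under $\PP_{s,x}$, the process $m_r(X_r)$ is c\`adl\`ag, and we may take $\cG m_r=-\partial_rm_r-B(Km_r-m_r)$. Consequently, for every test function $f=g/m$,
\begin{equation}\label{eq:conj}
m_r\big(\partial_r+\cA^{(t)}_r\big)f_r=(\partial_r+\cG)g_r+B(Kg_r-g_r).
\end{equation}
\end{lemma}

\begin{proof}
Let $e_r=\exp(-\int_s^rB(X_a)da)$ and $L_r=e_rm_r(X_r)+\int_s^re_aBKm_a(X_a)da$. By \eqref{eq:first} and the strong Markov property, $L_\tau=\E_{s,x}[L_t\,|\,\mathcal F_\tau]$ for every stopping time $\tau\in[s,t]$ of the filtration $(\mathcal F_r)$ of $X$. Two optional processes that agree almost surely at each bounded stopping time are indistinguishable, by the section theorem \cite[Section IV.5]{RY}. Thus $L$ is a c\`adl\`ag martingale. Integration by parts gives
\[
m_r(X_r)=m_s(x)+\int_s^re_a^{-1}dL_a-\int_s^rB(Km_a-m_a)(X_a)\,da,
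\]
which proves the first assertion. By \eqref{eq:gen}, the left-hand side of \eqref{eq:conj} equals
\[
(\partial_r+\cG)g_r+BKg_r-f_r\,(\partial_rm_r+\cG m_r+BKm_r),
\]
and the last bracket is $Bm_r$.
\end{proof}

\begin{lemma}\label{lem:exist}
Under $\hP_{s,x}$, the process $Y$ solves the martingale problem in the filtration of the lineage of $U$.
\end{lemma}

\begin{proof}
Let $f=g/m$ be a test function. As $Y$ is made of finitely many pieces of paths of the motion, $f_r(Y_r)$ is right-continuous.

We begin with the first lifetime. The time $\beta(\emptyset)$ is a stopping time once the independent exponential variable is added to the filtration of $X$. Stopping the martingale \eqref{eq:dynkin} at $r\wedge\beta(\emptyset)$ gives
\[
S_{r-s}g_r(x)+\int_s^rS_{a-s}Bg_a(x)\,da=g_s(x)+\int_s^rS_{a-s}(\partial_a+\cG)g_a(x)\,da.
\]
All terms converge absolutely, since the stopped martingale and its integral part are integrable. Moreover, $\int_s^rS_{a-s}BK|g_a|(x)da\leq c(\overline m+m_s(x))$ by \eqref{eq:first}. Hence, by \eqref{eq:alive}, \eqref{eq:born} and \eqref{eq:conj}, the variable $M^f_{r\wedge\alpha_1}$ is integrable and
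\begin{align*}
m_s(x)\,\hE_{s,x}\big[M^f_{r\wedge\alpha_1}\big]={}&S_{r-s}g_r(x)+\int_s^rS_{a-s}BKg_a(x)\,da-g_s(x)\\
&-\int_s^rS_{a-s}\big[(\partial_a+\cG)g_a+BKg_a-Bg_a\big](x)\,da=0.
\end{align*}
This holds for every starting point, so $M^f_{\cdot\wedge\alpha_1}$ is a martingale by Lemma \ref{lem:markov} at constant times.

We now put the lifetimes end to end. Let $\Delta^n_r=M^f_{r\wedge\alpha_{n+1}}-M^f_{r\wedge\alpha_n}$, which vanishes up to $\alpha_n$. By Lemma \ref{lem:markov}, on $\{\alpha_n\leq T\}$ and given the lineage up to $\alpha_n$, it is a copy of the above martingale started from $(\alpha_n,Y_{\alpha_n})$. In particular, the conditional mean $\Gamma_n$ of $|\Delta^n_T|$ given this lineage is finite. Let $n_k=k\wedge\inf\{n:\Gamma_n>k\}$. The event $\{n<n_k\}$ is known at time $\alpha_n$ and implies $\Gamma_n\leq k$, so that
\[
M^f_{r\wedge\alpha_{n_k}}=\sum_{n<k}\one_{\{n<n_k\}}\Delta^n_r
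\]
is a finite sum of martingales. Finally, $n_k\uparrow\infty$ and $\alpha_n=\infty$ for $n>|U|$.
\end{proof}

\subsection{Uniqueness}

For a finite signed measure $\sigma$ on $[s,t]\times\X$ and $Q=A$ or $S$, we write
\[
(\sigma*Q)_T=\int_{[s,T]\times\X}\sigma(dr,dy)\,Q_{T-r}(y,\cdot).
\]
Integrating \eqref{eq:AS} against the positive and negative parts of $\sigma$, we have
\begin{equation}\label{eq:conv}
(\sigma*A)_T=(\sigma*S)_T+\int_s^T(\sigma*A)_r\,BS_{T-r}\,dr.
\end{equation}

\begin{lemma}\label{lem:unique}
Let $Y'$ solve the martingale problem for the test functions \eqref{eq:test}, in a filtration $(\mathcal H_r)$. Then $Y'$ is a Markov process with transition kernels \eqref{eq:P}.
\end{lemma}

\begin{proof}
The starting time plays no role and we take it to be $0$. Fix $s\leq t$ and $H\in\mathcal H_s$. Let $w_r=1/m_r(Y'_r)$ and $\eta_r(\psi)=\E[w_r\psi(Y'_r);H]$. We claim that
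\begin{equation}\label{eq:renewal}
\eta_T=\eta_sS_{T-s}+\int_s^T\eta_rBKS_{T-r}\,dr,\qquad s\leq T\leq t.
\end{equation}
This implies the lemma. Indeed, all terms are non-negative, so iterating \eqref{eq:renewal} and comparing with \eqref{eq:series} gives $\eta_T\geq\eta_sR_{T-s}$. Applied to $m_T\phi$ with $0\leq\phi\leq1$, this reads
\[
\E\big[\phi(Y'_T);H\big]\geq\E\big[P^{(t)}_{s,T}\phi(Y'_s);H\big].
\]
The same inequality for $1-\phi$ forces equality.

Let us prove \eqref{eq:renewal}. Taking $\psi=1$ in \eqref{eq:test}, we see that $w$ is the sum of a local martingale and a continuous process. Its paths are therefore bounded, and $I_r=\int_0^rw_aB(Y'_a)da$ is finite. Choose stopping times $\tau_k\uparrow\infty$ which turn this local martingale into a martingale, and such that $w+I\leq k$ strictly before $\tau_k$. Since $K1\leq\overline m$, the variable $w_{t\wedge\tau_k}$ is then integrable. By \eqref{eq:conj}, for each $f$ in \eqref{eq:test}, $M^f_{\cdot\wedge\tau_k}$ is dominated by a multiple of $1+w_{t\wedge\tau_k}$, so it is a martingale. We introduce the finite measures
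\[
\eta^k_r(\psi)=\E\big[w_r\psi(Y'_r);H,\,r<\tau_k\big],\qquad
\kappa(\varphi)=\E\big[w_{\tau_k}\varphi(\tau_k,Y'_{\tau_k});H,\,s<\tau_k\leq t\big],
\]
and the finite signed measure
\[
\sigma=\delta_s\otimes\eta^k_s-\kappa+dr\,\big(\eta^k_rBK-\eta^k_rB\big).
\]
By \eqref{eq:conj}, the martingale property between $s$ and $T$ on the event $H\cap\{s<\tau_k\}$ says exactly that $\eta^k_T(\psi)=(\sigma*A)_T(\psi)$. As $\cD(\cG)$ separates finite measures, $\eta^k=\sigma*A$. We insert this in \eqref{eq:conv}. The two terms in $\eta^k_rBS_{T-r}$ cancel, and we are left with
\[
\eta^k_T+(\kappa*S)_T=\eta^k_sS_{T-s}+\int_s^T\eta^k_rBKS_{T-r}\,dr.
\]
We apply both sides to $m_T\phi$, with $0\leq\phi\leq1$, and let $k\to\infty$. By \eqref{eq:first}, $(\kappa*S)_T(m_T\phi)\leq\PP(\tau_k\leq t)\to0$, and the other terms converge monotonically. Since $m_T>0$, this proves \eqref{eq:renewal}.
\end{proof}

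\begin{proof}[Proof of Theorem \ref{th:mto}]
Formula \eqref{eq:mto} is the definition \eqref{eq:mark} of $\hP_{0,x_0}$, and $Y^{(t)}$ is a Markov process by Lemma \ref{lem:markov}. The other two points are Lemmas \ref{lem:exist} and \ref{lem:unique}.
\end{proof}

\begin{rem}\label{rem:version}
A continuous local martingale of finite variation is constant. Two choices of $\cG m$ thus differ only on a set $D$ in which $(r,X_r)$ spends no time, whatever its starting point. The same is then true of $(r,Y_r)$, so Lemma \ref{lem:exist} holds for any choice. In Lemma \ref{lem:unique}, another choice adds to $\sigma$ a term with a density with respect to $\one_D\,dr\,\eta^k_r$, which is finite after further stopping. This term is zero because $dr\,\eta_r^k=dr\,(\sigma*A)_r$ does not charge $D$.
\end{rem}

\section{Uniform sampling with a large initial population}\label{sec:sampling}

The measure \eqref{eq:mark} also gives the second result of \cite{M} (Theorem 4.1 there). Let $\nu$ be a probability measure on $\X$ with $\nu(m_0)<\infty$, and $\pi_t(dx)=m_0(x)\nu(dx)/\nu(m_0)$. We start $n$ independent populations at time $0$, from founders with i.i.d.\ traits of law $\nu$. Let $\Sigma_n$ be their total size at time $t$. Conditionally on $\Sigma_n>0$, let $U_n$ be uniform among the individuals alive at time $t$.

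\begin{thm}
Under Assumption \ref{as:mean}, as $n\to\infty$, the law of $(X^{U_n}_s,s\leq t)$ converges in total variation to the law of $Y^{(t)}$ with initial distribution $\pi_t$.
\end{thm}

\begin{proof}
Let $\widetilde\PP$ be the measure under which the first population is marked, with law $\int\pi_t(dx)\hP_{0,x}$, while the others are independent of it and keep their law. Let $V^1_t$ be the first population at time $t$ and $D_n=n\,\nu(m_0)/\Sigma_n$. By exchangeability, for $F\geq0$,
\[
\PP(\Sigma_n>0)\,\E\big[F(X^{U_n})\,\big|\,\Sigma_n>0\big]
=\E\Big[\sum_{u\in V_t^1}\frac{n}{\Sigma_n}F(X^u)\Big]=\widetilde\E\big[D_nF(Y)\big].
\]
By the law of large numbers, $D_n\to1$ almost surely under $\widetilde\PP$. Taking $F=1$ gives $\widetilde\E[D_n]=\PP(\Sigma_n>0)\leq1$. Hence $\widetilde\E|D_n-1|\leq2\,\widetilde\E[(1-D_n)^+]\to0$. This gives both $\PP(\Sigma_n>0)\to1$ and the convergence, uniformly in $0\leq F\leq1$.
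\end{proof}

\section{Comments and examples}\label{sec:comments}

\subsection{The generator as a derivative}

Let $f\in\cD(\cA)$. If $a\mapsto P^{(t)}_{s,a}|\cA^{(t)}_af|(x)$ is integrable on $[s,r]$, the local martingale $M^f$ is dominated there by an integrable variable, so that
\[
P^{(t)}_{s,r}f(x)=f(x)+\int_s^rP^{(t)}_{s,a}\cA^{(t)}_af(x)\,da.
\]
Thus $\cA^{(t)}_sf(x)$ is the right derivative of $P^{(t)}_{s,r}f(x)$ at $r=s$ as soon as the integrand is right-continuous at $s$. This is the case, for example, if $\cA^{(t)}_af(y)$ is bounded and continuous in $(a,y)$.

Some continuity is necessary, because $K$ is only assumed measurable, here as in \cite{M}. Take binary divisions at rate $1$, so that $m_s=e^{t-s}$, and a motion which spends no time at a point $x$. Changing the traits of the children of an individual dying at $x$ changes $\cA^{(t)}_sf(x)$, but not the law of the population.

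\subsection{The choice of test functions}

The following example shows that $\cD(\cA)$ may be dense and still too small to determine the law. Let $\X=[0,1]$ and let $X$ be a Brownian motion, sticky at $0$ and reflected at $1$:
\[
\cG f=f'',\qquad\cD(\cG)=\{f\in\mathcal C^2([0,1]):\ f''(0)=f'(0),\ f'(1)=0\}.
\]
This operator generates a Feller semi-group \cite[Section 8.1]{EK}. An individual splits into two copies of itself at rate $B(x)=x$. Then $h_r=R_r1=e^{r(\cG+B)}1$ belongs to $\cD(\cG)$ and solves $\partial_rh_r=h_r''+Bh_r$. If $h_r'(0)$ vanished for all $r$, we would get $h_r(0)\equiv1$, which is false since the motion leaves $0$. Now, for $f\in\cD(\cG)$,
\[
(h_rf)''(0)-(h_rf)'(0)=2h_r'(0)f'(0).
\]
Therefore $\cD(\cA)=\{f\in\mathcal C^2([0,1]):f'(0)=f''(0)=f'(1)=0\}$, which is dense in $\mathcal C([0,1])$. On this set, $\cA^{(t)}_sf=f''+2(m_s'/m_s)f'$ vanishes at $0$. The process that stays at $0$ thus satisfies \eqref{eq:mp} for every $f\in\cD(\cA)$, whereas $Y^{(t)}$ leaves $0$ with positive probability by \eqref{eq:alive}. This is why we require only $m_sf_s$, and not $f_s$ itself, to lie in $\cD(\cG)$.

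\appendix
\section{A sufficient condition for Dynkin's formula}\label{app}

Let $g_r\in\cD(\cG)$ for $r\leq T$. Suppose that $\partial_rg_r(x)$ and $\cG g_r(x)$ are continuous in $r$, as is assumed in \cite{M} for $g=mf$, and bounded on $[0,T]\times\X$. Then $g$ is bounded and jointly continuous. For $s\leq r<T-\varepsilon$,
\[
\frac{d}{dr}\,\frac1\varepsilon\int_r^{r+\varepsilon}A_{r-s}g_a(x)\,da=\frac1\varepsilon\int_r^{r+\varepsilon}A_{r-s}(\partial_a+\cG)g_a(x)\,da.
\]
We integrate in $r$ and let $\varepsilon\to0$. By dominated convergence, \eqref{eq:dynkin} has mean zero for $r<T$, and for $r=T$ by continuity. As this holds for every $(s,x)$, the Markov property shows that $g$ is regular.

\begin{thebibliography}{99}

\bibitem{bansaye}
V.~Bansaye.
\newblock Ancestral lineages and limit theorems for branching {M}arkov chains in varying environment.
\newblock {\em J. Theoret. Probab.}, 32:249--281, 2019.

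\bibitem{BDMT}
V.~Bansaye, J.-F. Delmas, L.~Marsalle, and V.~C. Tran.
\newblock Limit theorems for {M}arkov processes indexed by continuous time {G}alton-{W}atson trees.
\newblock {\em Ann. Appl. Probab.}, 21(6):2263--2314, 2011.

\bibitem{CHMT}
V.~Calvez, B.~Henry, S.~M\'el\'eard, and V.~C. Tran.
\newblock Dynamics of lineages in adaptation to a gradual environmental change.
\newblock {\em ArXiv:2104.10427}, 2021.

\bibitem{CRW}
B.~Chauvin, A.~Rouault, and A.~Wakolbinger.
\newblock Growing conditioned trees.
\newblock {\em Stochastic Process. Appl.}, 39(1):117--130, 1991.

\bibitem{cloez}
B.~Cloez.
\newblock Limit theorems for some branching measure-valued processes.
\newblock {\em Adv. in Appl. Probab.}, 49(2):549--580, 2017.

\bibitem{DB}
M.~Deangeli~Bravo.
\newblock Ancestral lineages under horizontal trait transfer: spinal decomposition and time reversal beyond stationarity.
\newblock {\em ArXiv:2609.39270}, 2026.

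\bibitem{EK}
S.~N. Ethier and T.~G. Kurtz.
\newblock {\em Markov processes: characterization and convergence}.
\newblock Wiley, New York, 1986.

\bibitem{FMS}
E.~A. Feinberg, M.~Mandava, and A.~N. Shiryaev.
\newblock On solutions of {K}olmogorov's equations for nonhomogeneous jump {M}arkov processes.
\newblock {\em J. Math. Anal. Appl.}, 411(1):261--270, 2014.

\bibitem{feller}
W.~Feller.
\newblock On the integro-differential equations of purely discontinuous {M}arkoff processes.
\newblock {\em Trans. Amer. Math. Soc.}, 48:488--515, 1940.

\bibitem{GB}
H.-O. Georgii and E.~Baake.
\newblock Supercritical multitype branching processes: the ancestral types of typical individuals.
\newblock {\em Adv. in Appl. Probab.}, 35(4):1090--1110, 2003.

\bibitem{HJR}
S.~C. Harris, S.~G.~G. Johnston, and M.~I. Roberts.
\newblock The coalescent structure of continuous-time {G}alton-{W}atson trees.
\newblock {\em Ann. Appl. Probab.}, 30(3):1368--1414, 2020.

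\bibitem{HMT}
B.~Henry, S.~M\'el\'eard, and V.~C. Tran.
\newblock Time reversal of spinal processes for linear and non-linear branching processes near stationarity.
\newblock {\em ArXiv:2201.05223}, 2022.

\bibitem{kubasch}
M.~Kubasch.
\newblock Empirical distribution of ancestral lineages in populations with density-dependent interactions.
\newblock {\em ArXiv:2503.00849}, 2025.

\bibitem{leonard}
C.~L\'eonard.
\newblock Stochastic derivatives and generalized $h$-transforms of {M}arkov processes.
\newblock {\em ArXiv:1102.3172}, 2011.

\bibitem{LPP}
R.~Lyons, R.~Pemantle, and Y.~Peres.
\newblock Conceptual proofs of {$L\log L$} criteria for mean behavior of branching processes.
\newblock {\em Ann. Probab.}, 23(3):1125--1138, 1995.

\bibitem{M}
A.~Marguet.
\newblock Uniform sampling in a structured branching population.
\newblock {\em Bernoulli}, 25(4A):2649--2695, 2019.
\newblock We follow the numbering of ArXiv:1609.05678.

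\bibitem{moyal}
J.~E. Moyal.
\newblock Discontinuous {M}arkoff processes.
\newblock {\em Acta Math.}, 98:221--264, 1957.

\bibitem{PR}
Z.~Palmowski and T.~Rolski.
\newblock A technique for exponential change of measure for {M}arkov processes.
\newblock {\em Bernoulli}, 8(6):767--785, 2002.

\bibitem{RY}
D.~Revuz and M.~Yor.
\newblock {\em Continuous martingales and {B}rownian motion}.
\newblock Springer, Berlin, third edition, 1999.

\bibitem{VW}
D.~Villemonais and A.~R. Watson.
\newblock A quasi-stationary approach to the long-term asymptotics of the growth-fragmentation equation.
\newblock {\em ArXiv:2202.12553}, 2022.

\end{thebibliography}
\end{document}
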